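# Poisson statistics of particle-hole pairs in the density correlations of the Lieb-Liniger model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which excitations carry the dynamic structure factor of the repulsive Lieb-Liniger gas at small momentum $k$ on a ring of length $L$, at any coupling. For every eigenstate of bounded density and $k\ll(L\log L)^{-1/3}$ we prove, with an explicit error bound, that the full spectral sum is that of one hard particle-hole pair accompanied by a Poisson cloud of soft pairs. On finite-entropy states the mean number of soft pairs is proportional to $Lk^2$, so a single pair saturates the sum only when $Lk^2\to0$. We obtain the contribution of each number of pairs in closed form. The contributions add up to the prediction of generalized hydrodynamics, and for $Lk^2\to\infty$ the cloud gives each hard pair a Lorentzian line of diffusive width. At finite momentum we show that form factors with a fixed number of pairs are exponentially small in $L$.

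## 1 Introduction

The eigenstates of the Lieb-Liniger model [1,2] and the form factors of its density operator [3,4] have been known for decades. The remaining difficulty in computing the dynamic structure factor (DSF) is the sum over intermediate states. For the ground state the relevant excitations are well understood [5,6]. On states of finite entropy the sum can be done numerically for moderate sizes [7], but there is little analytic control.

One approach is due to De Nardis and Panfil [8,9]. They defined thermodynamic form factors as limits of matrix elements with $m$ particle-hole pairs over an averaging state, whose choice was assumed not to matter. They concluded that $m$ pairs contribute at order $k^{m-2}$, so that one pair exhausts the sum at small $k$. The result agrees with generalized hydrodynamics (GHD) [10]. The pole structure of two-pair form factors, taken as an assumption, later led to the diffusion matrix of integrable models [11,12]. Its diagonal part also follows from a kinetic argument [13].

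A second approach stays in finite volume. Granet and Essler [14] performed the sum to order $1/c^2$. They found that the one- and two-pair terms separately diverge with $L$ and depend on the averaging state. Granet [15] argued at low density that such terms vanish once the divergences are resummed. Studies of the statistics of matrix elements [16,17] and Monte Carlo sampling [18] also indicate that very many states are needed. Sums over arbitrarily many soft pairs have been carried out for the Ising chain [19] and for hard rods [20]. We know of no such summation for the Lieb-Liniger gas at finite coupling, density and entropy.

In this work we carry it out at small momentum. For a typical finite-entropy state the $m$-pair contribution is

$$S^{m\rm ph}(k,\omega)\simeq2\pi\int dh\,\sigma(h)\,\delta(\omega-kv(h))\;e^{-Lk^2\gamma(h)}\frac{(Lk^2\gamma(h))^{m-1}}{(m-1)!},\tag{1}$$

where $v$ is the dressed velocity and $\sigma,\gamma$ are given in (23). This replaces the power counting of [9], while its sum over $m$ confirms the small momentum DSF found there. The structure resembles soft photon emission [21]. We make no assumption about which states dominate. We evaluate the form factors on an explicit family of states and then show, by a sum rule, that this family carries almost all the weight.

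Section 2 fixes the notation and quotes the determinant formulas that we use. Section 3 contains the main estimate, valid for arbitrary eigenstates. In section 4 we deduce (1) and the Lorentzian line shape. Section 5 treats finite momenta. Two longer derivations are in the appendices.

## 2 The Lieb-Liniger model

We consider $N\le\varrho L$ bosons on a ring of large length $L$, with

$$H=-\sum_j\partial_{x_j}^2+2c\sum_{i<j}\delta(x_i-x_j),\qquad c>0.$$

In sections 2 and 3 the constants $C$ and $O(\cdot)$ depend only on $c$ and $\varrho$. Let $\theta(u)=2\arctan(u/c)$ and $K=\theta'$. An eigenstate $|\lambda\rangle$ is labelled by distinct numbers $I_j\in\mathbb Z+\frac{N+1}2$ through

$$Z_\lambda(\lambda_j)=2\pi I_j,\qquad Z_\lambda(u)=Lu+\sum_l\theta(u-\lambda_l).\tag{2}$$

The other points of this lattice are called vacant. The normalized Bethe states form an orthonormal basis [22]. We write $\lambda_{il}=\lambda_i-\lambda_l$, $I_{il}=I_i-I_l$ and $K_{il}=K(\lambda_{il})$.

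The function $a=Z'_\lambda/L$ lies between $1$ and $1+2\varrho/c$ and has bounded derivatives. In particular $|\lambda_{il}|$ is comparable to $|I_{il}|/L$. With $a_i=a(\lambda_i)$, the Gaudin matrix and its rescaled inverse are

$$G_{il}=La_i\delta_{il}-K_{il},\qquad\Gamma=LG^{-1}.\tag{3}$$

Since $G-L$ is a graph Laplacian with positive weights, $\Gamma$ is symmetric, has non-negative entries and has unit row sums. From $G\Gamma=L$,

$$\Gamma_{ij}=\frac{\delta_{ij}+\Delta_j(\lambda_i)/L}{a_i},\qquad\Delta_j(u)=\sum_lK(u-\lambda_l)\Gamma_{lj}\in(0,2/c].\tag{4}$$

The matrix $K_{il}/(La_i)$ has entries $O(1/L)$ and row sums $1-1/a_i$. Expanding the logarithm of the determinant in traces gives

$$\det G=\mathcal D_\lambda\prod_iZ_\lambda'(\lambda_i),\qquad\mathcal D_\lambda=\det\Big(\delta_{il}-\frac{K_{il}}{La_i}\Big)\in[1/C,1].\tag{5}$$

Equations (2) have a unique solution for any real $I_j$ [23], and $d\lambda=(2\pi/L)\Gamma\,dI$. A state $|\mu\rangle$ with quantum numbers $J_i=I_i+r_i$ therefore satisfies

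$$\sum_i|\mu_i-\lambda_i|\le2\pi s,\qquad s=\frac1L\sum_i|r_i|.\tag{6}$$

Its relative momentum is $k_\mu=2\pi n_\mu/L$ with $n_\mu=\sum r_i$, and its relative energy is $\omega_\mu=\sum(\mu_i^2-\lambda_i^2)$. Its number of particle-hole pairs is $m_\mu=|I\setminus J|$. The shift function

$$F(u)=\frac{Z_\lambda(u)-Z_\mu(u)}{2\pi}=\frac1{2\pi}\sum_l\int_{\lambda_l}^{\mu_l}K(u-x)\,dx\tag{7}$$

is $O(s)$, and so are its derivatives. With $F_i=F(\lambda_i)$,

$$Z_\mu(\lambda_i)=2\pi(I_i-F_i),\qquad Z_\mu(\mu_i)=2\pi J_i.\tag{8}$$

The DSF of the state $|\lambda\rangle$ is

$$S(k,\omega)=2\pi\sum_{\mu:\,k_\mu=k}W(\mu)\,\delta(\omega-\omega_\mu),\qquad W(\mu)=L\,|\langle\mu|\hat\rho(0)|\lambda\rangle|^2.\tag{9}$$

### 2.1 Determinant formulas

We use two results of Slavnov, normalized with the Gaudin-Korepin norm [2]. The first is the density form factor [4], in the form quoted in [14]. For any index $j$,

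$$|\langle\mu|\hat\rho(0)|\lambda\rangle|^2=\frac{k_\mu^2\,\mathcal C^2}{\det G_\lambda\det G_\mu}\prod_{i,l}\frac{|\lambda_{il}+{\rm i}c|}{|\mu_{il}+{\rm i}c|}\,\Big|\det_{i,l\ne j}\big[(V_i-\bar V_i)\delta_{il}+{\rm i}w_i(K_{il}-K_{jl})\big]\Big|^2,\tag{10}$$

where

$$\mathcal C=\det\frac1{\mu_l-\lambda_i},\qquad V_i=\prod_l\frac{\mu_l-\lambda_i+{\rm i}c}{\lambda_l-\lambda_i+{\rm i}c},\qquad w_i=(\mu_i-\lambda_i)\prod_{l\ne i}\frac{\mu_l-\lambda_i}{\lambda_l-\lambda_i}.$$

The second is the scalar product of an eigenstate with an arbitrary Bethe vector [3]. Let $X=\sum x_j$ with $x_j\in[0,L)$. Multiplication by $e^{{\rm i}qX}$ adds $q$ to every rapidity, so

$$|\langle\mu|e^{-{\rm i}qX}|\lambda\rangle|^2=\Pi(\lambda,\mu+q)\,\frac{(\det M)^2}{\det G_\lambda\det G_\mu}.\tag{11}$$

Here, with $x=\mu_l+q-\lambda_i$ and $\phi_l=Z_\lambda(\mu_l+q)/2\pi-J_l$,

$$M_{il}=\frac{2\sin\pi\phi_l}{x}-\frac{2x\sin\pi\phi_l+2c\cos\pi\phi_l}{x^2+c^2},\qquad\Pi(\lambda,\mu)=\prod_{i,l}\frac{|\mu_l-\lambda_i+{\rm i}c|^2}{|\lambda_{il}+{\rm i}c|\,|\mu_{il}+{\rm i}c|}.\tag{12}$$

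For $\mu=\lambda$ and $q\to0$ the matrix $M$ becomes $G$. The logarithm of $\Pi$ is a sum of mixed second differences of $\log|u-u'+{\rm i}c|$. Hence $|\log\Pi|\le C(\sum|\mu_i-\lambda_i|)^2$.

## 3 Hard and soft particle-hole pairs

A pair $(i,r)$ moves $I_i$ to a vacant site $I_i+r$. A configuration consists of one hard pair $(j,n)$ and $m-1$ soft pairs. Greek letters label the pairs and also the quantum numbers they move. Given the hard pair, we put $k=2\pi n/L$ and

$$f_i=\frac{k\,\Delta_j(\lambda_i)}{2\pi},\qquad\nu(i,r)=\frac{f_i^2}{r^2}\,\mathbf 1[I_i+r\text{ vacant}],\qquad\Lambda=\sum_{i,r}\nu(i,r).\tag{13}$$

Let $R=\sum_{\rm soft}|r_\alpha|$. We call a configuration *resolved* if $R\le|n|/2$ and $|r_\alpha|<|I_{\alpha\beta}|/2$ for any two of its pairs. Such a configuration defines an eigenstate $\mu$. It can be recovered from $\mu$, because each new quantum number belongs to the nearest vacated one and the hard pair is the longest. We set

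$$P(\mu)=\frac{a_j^2}{L}\,e^{-\Lambda}\prod_{\rm soft}\nu(\alpha,r_\alpha),\tag{14}$$

and $P(\mu)=0$ for all other states. Thus the hard pair has weight $a_j^2/L$, and the soft pairs form a Poisson process of intensity $\nu$.

Our main result is that **for every eigenstate with $N\le\varrho L$**

$$\boxed{\ \sum_{\mu:\,n_\mu\ne0}\frac{|W(\mu)-P(\mu)|}{n_\mu^2}\le C\delta_L,\qquad\delta_L=L^{-2/3}(\log L)^{1/3}.\ }\tag{15}$$

The sum includes states with any number of pairs. The proof combines an estimate of individual form factors with a sum rule.

### 3.1 Form factors at small momentum

There is $\epsilon_0>0$ such that every configuration with $\mathcal E\le\epsilon_0$ is resolved and satisfies

$$W(\mu)=P(\mu)\,e^{O(\mathcal E)},\tag{16}$$

where

$$\mathcal E=m|k|\log L+L|k|^3+\Big(\frac1{|n|}+|k|\Big)R+Y+\Big(\frac RL+k^2\Big)\sum_{\rm soft}\frac1{|f_\alpha|},\qquad Y=\sum_{\alpha\ne\beta}\frac{|r_\alpha|}{|I_{\alpha\beta}|}.\tag{17}$$

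The sum $Y$ includes the hard pair. The estimate is uniform in $m$ and is derived in appendix A.

Without the factor $e^{-\Lambda}$, the cases $m=1$ and $m=2$ of (14) reproduce the one-pair amplitude and the soft pole of the two-pair amplitude in [9]. At large $c$, $\Lambda\simeq(k/c)^2[N/3-4\sum_{i\ne l}(L\lambda_{il})^{-2}]$, which contains the singular pair sum met in [14].

### 3.2 A sum rule

We now show that

$$\sum_{\mu:\,n_\mu\ne0}\frac{W(\mu)}{n_\mu^2}=\mathcal M+O\Big(\frac{\log^2L}{L}\Big),\qquad\mathcal M=\sum_{j,n:\ I_j+n\text{ vacant}}\frac{a_j^2}{Ln^2}.\tag{18}$$

For $\mu\ne\lambda$ with $k_\mu=0$ the form factor vanishes, because $\int\hat\rho=N$. For $k_\mu\ne0$, integrating $x\hat\rho(x)$ gives

$$|\langle\mu|X|\lambda\rangle|=\frac{L}{|k_\mu|}\,|\langle\mu|\hat\rho(0)|\lambda\rangle|.\tag{19}$$

Put $q=2\pi t/L$. By completeness, the coefficient of $t^2$ in $\log|\langle\lambda|e^{-{\rm i}qX}|\lambda\rangle|^2$ is

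$$-(2\pi/L)^2\,{\rm Var}X=-L\sum_\mu W(\mu)/n_\mu^2.$$

We compute the same coefficient from (11) with $\mu=\lambda$. The factor $\Pi$ contributes $O(1)$. Write $M/L=G/L+tM_1+t^2M_2+\dots$ and note that $\phi_l=a_lt+O(L^{-1})t^2+O(L^{-2})t^3+\dots$. Let $A={\rm diag}(a_l)$, and let $B_{il}=2\pi/(L\lambda_{li})=O(1/|I_{il}|)$ with $B_{ii}=0$. The second term of $M_{il}$ has bounded Taylor coefficients in $t$. Entry by entry, the first term then gives

$$M_1=BA+O(L^{-1}),\qquad(M_2)_{il}=-\frac{\pi^2}6a_l^3\,\delta_{il}-a_lB_{il}^2+O(L^{-1}).$$

By (4), $\Gamma=A^{-1}+O(L^{-1})$ entrywise. It follows that

$${\rm Tr}\,\Gamma M_2=-\frac{\pi^2}6\sum_la_l^2+O(1).$$

Similarly $\Gamma M_1=A^{-1}BA+O(L^{-1}\log L)$ entrywise, so ${\rm Tr}(\Gamma M_1)^2={\rm Tr}B^2+O(\log^2L)$. Since $B_{il}=a_i/I_{li}+O(L^{-1})$, the coefficient is

$$2\,{\rm Tr}\,\Gamma M_2-{\rm Tr}(\Gamma M_1)^2+O(1)=-\sum_ia_i^2\Big(\frac{\pi^2}3-\sum_{l\ne i}\frac1{I_{il}^2}\Big)+O(\log^2L).$$

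The bracket equals the sum of $1/n^2$ over the vacant sites $I_i+n$. This proves (18).

### 3.3 Summation over all excitations

Fix the hard pair and let $\mathbb E$ be the average over the Poisson process. We claim that

$$\mathbb E\min(1,\mathcal E)\le C\epsilon_n,\qquad\epsilon_n=\min\big(1,(|k|+L|k|^3)\log L\big).\tag{20}$$

We may assume $|k|\log L\le1$. Since $|f_i|\le C|k|$, the probability that a soft pair has $|r|>L$, or that two pairs start from the same site, is $O(k^2+Lk^4)$. Outside this event the first two moments of the Poisson process give

$$\mathbb Em\le1+CLk^2,\qquad\mathbb ER\le CLk^2\log L,\qquad\mathbb E\sum|f_\alpha|^{-1}\le CL|k|,$$

$$\mathbb E\Big[R\sum|f_\alpha|^{-1}\Big]\le C(L^2|k|^3+L|k|)\log L,\qquad\mathbb EY\le C\big(Lk^4\log^2L+|n|k^2\log L+k^2\log^2L\big).$$

The three terms of $\mathbb EY$ come from two soft pairs, from $\alpha$ hard, and from $\beta$ hard. Inserting these bounds in (17) gives (20). Splitting the sum at $|n|=1/\delta_L$ shows that $\sum_n\epsilon_n/n^2\le C\delta_L$.

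A resolved configuration has $n^2/n_\mu^2=1+O(R/|n|)$. Also $\sum_ja_j^2/L\le C$. Equations (16) and (20) therefore yield

$$\sum_\mu\frac{P}{n_\mu^2}\le\mathcal M+C\delta_L,\qquad\sum_\mu\frac{\min(W,P)}{n_\mu^2}\ge\sum_{j,n}\frac{a_j^2}{Ln^2}\,\mathbb E(1-C\mathcal E)_+\ge\mathcal M-C\delta_L.$$

Together with (18) and $|W-P|=W+P-2\min(W,P)$, this proves (15).

## 4 Small momentum limit on finite-entropy states

Let $\chi:\mathbb R\to[0,1]$ with $\int\chi(1-\chi)>0$. We call a sequence of eigenstates *typical* if $L^{-1}\sum\delta_{I_j/L}\to\chi(y)dy$ weakly, $\sum|I_j|=O(L^2)$, and

$$\sup_{y,\ 1\le|r|\le L^{2/3}}\Big|\frac1L\#\{j:I_j\le Ly,\ I_j+r\text{ vacant}\}-\int_{-\infty}^y\chi(1-\chi)\Big|=o\Big(\frac1{\log L}\Big).\tag{21}$$

Constants in this section may depend on the sequence.

For example, take $\chi$ smooth and rapidly decaying, as it is for a thermal filling. Occupy each integer $b$ independently with probability $\chi(b/L)$, and shift by $\frac12$ if $N$ is even. The mean error in (21) is $O(L^{-1/3})$. For each $r$ the count splits into two sums of independent variables, so Bernstein's inequality and a union bound make the fluctuations $O(L^{-1/2}\log L)$. These states are thus typical with probability tending to one.

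In the limit $a\to2\pi\rho_t$, and the rapidities have density $\rho=\vartheta\rho_t$, where $\vartheta$ is $\chi$ written as a function of rapidity [23,24]. In particular $\chi(1-\chi)dy=\rho(1-\vartheta)du$. Define $v_i=2\sum_l\Gamma_{il}\lambda_l$. Then $v_i=v_L(\lambda_i)$, where

$$a(u)\,v_L(u)=2u+\frac1L\sum_lK(u-\lambda_l)\,v_l.$$

Since $\sum|v_l|\le2\sum|\lambda_l|\le CL$ and $ua'(u)$ is bounded, $v_L$ is uniformly Lipschitz.

The functions $v_L$ converge locally uniformly to the dressed velocity $v$, which solves $2\pi\rho_tv=2u+K*(\rho v)$. If $\lambda_j\to h$, then $\Delta_j(u)$ converges to the solution of

$$\Delta(u,h)=\frac{K(u-h)}{2\pi\rho_t(h)}+\int\frac{dx}{2\pi}K(u-x)\,\vartheta(x)\,\Delta(x,h).\tag{22}$$

Indeed, both families are equicontinuous and their limit points solve these equations. The solutions are unique because the kernel $K(u-x)\rho(x)/2\pi\rho_t(u)$ has mass $1-1/2\pi\rho_t(u)$, uniformly below one. We define

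$$\begin{gathered}\sigma(h)=\rho(h)(1-\vartheta(h))(2\pi\rho_t(h))^2,\qquad\gamma(h)=\frac1{12}\int du\,\rho(1-\vartheta)\,\Delta(u,h)^2,\\ D(h)=\frac12\int du\,\rho(1-\vartheta)\,\Delta(u,h)^2\,|v(u)-v(h)|.\end{gathered}\tag{23}$$

We average over $\ell$ consecutive momenta starting at $k=2\pi n_0/L>0$:

$$\langle\Phi\rangle=\frac1\ell\sum_{n_0\le n_\mu<n_0+\ell}W(\mu)\Phi(\mu),\qquad\ell-1=o(n_0),\quad n_0^2\delta_L=o(\ell).\tag{24}$$

Such windows exist whenever $k\ll(L\log L)^{-1/3}$. For $n_0\ll\delta_L^{-1/2}$ one may take $\ell=1$. Below, $g$ is any bounded continuous function.

**If $Lk^2\to\kappa<\infty$**, then for each $m\ge1$

$$\big\langle g(\omega_\mu/k)\,\mathbf 1[m_\mu=m]\big\rangle\to\int dh\,\sigma(h)\,g(v(h))\,e^{-\kappa\gamma(h)}\frac{(\kappa\gamma(h))^{m-1}}{(m-1)!}.\tag{25}$$

The convergence also holds after summing over $m$. This is the precise meaning of (1).

**If $Lk^2\to\infty$**, then

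$$\Big\langle g\Big(\frac{\omega_\mu}k,\frac{m_\mu}{Lk^2},\frac{\omega_\mu-\omega^{(1)}_\mu}{k^2}\Big)\Big\rangle\to\int dh\,\sigma(h)\int\frac{dx}\pi\,\frac{D(h)}{x^2+D(h)^2}\;g\big(v(h),\gamma(h),x\big).\tag{26}$$

Here $\omega_\mu^{(1)}$ is the energy of a single pair with the same total momentum. It is obtained by solving (2) with only the hard quantum number $I_j$ shifted, by $n_\mu$. Its value on unresolved states is irrelevant.

In both regimes $\langle g(\omega_\mu/k)\rangle\to\int\sigma\,g(v)$, which is the GHD formula [9,10]. Since $\gamma>0$, one pair saturates it if and only if $Lk^2\to0$.

### 4.1 Number of pairs

For bounded $\Phi$, (15) lets us replace $W$ by $P$ in (24), with error $O(n_0^2\delta_L/\ell)=o(1)$.

Next we impose the window on the hard shift $n$ in place of $n_\mu$. Only $n_0/2\le n\le3n_0$ occurs. Crossing an edge of the window at distance $d$ requires $R\ge d$, which has probability at most

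$$\mathbb E\min(1,R/d)\le CLk^2\,d^{-1}\log2d.$$

Summing over $d$ gives an error $O(Lk^2\log^2L/\ell)=o(1)$. Unresolved configurations have probability $O(\epsilon_n)=o(1)$. We may therefore compute with the unrestricted Poisson process.

By (21), the weight $a_j^2/L$ of the hard pairs converges to $\sigma(h)dh$, uniformly for $n$ in the window. Fix a hard pair with $\lambda_j\to h$. Then $m-1$ is Poisson distributed with mean $\Lambda$. Using (21) for each $r$,

$$\frac{\Lambda}{Lk^2}\to\frac1{4\pi^2}\sum_{r\ne0}\frac1{r^2}\int du\,\rho(1-\vartheta)\,\Delta(u,h)^2=\gamma(h).$$

This gives the distribution of $m$ in (25) and (26).

### 4.2 Energy and line shape

For real quantum numbers the energy obeys $dE=(2\pi/L)\sum v_i\,dI_i$. Differentiating $Gv=2L\lambda$ gives

$$(G\,dv)_i=2L\,d\lambda_i-\sum_lK'(\lambda_{il})(v_i-v_l)(d\lambda_i-d\lambda_l).$$

The factor $K'(\lambda_{il})(v_i-v_l)$ is bounded, so $\max|dv_i|\le C\sum|d\lambda_l|$. Integrating along straight paths and using (6),

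$$\omega^{(1)}_\mu=k_\mu v_j+O(k^2),\qquad\omega_\mu-\omega_\mu^{(1)}=\Omega+O\Big(\frac{kR}L\Big),\qquad\Omega=\frac{2\pi}L\sum_{\rm soft}r_\alpha(v_\alpha-v_j).\tag{27}$$

The last remainder is $o(k^2)$ in probability, since $R/n\to0$.

From (4) and $\sum|\lambda_l|\le CL$ we have $\Delta_j(u)|u-\lambda_j|\le C$ for bounded $\lambda_j$. Discarding pairs with $|r|>L$ as before, we get $\mathbb E|\Omega|\le Ck^2\log L$. Thus $\omega_\mu/k\to v(h)$ in probability, which completes the proof of (25).

Now let $Lk^2\to\infty$. For fixed real $\tau$ the Poisson process gives

$$-\log\mathbb E\,e^{{\rm i}\tau\Omega/k^2}=\sum_{i,r}\nu(i,r)\big(1-e^{{\rm i}r\varphi(\lambda_i)}\big),\qquad\varphi(u)=\frac{2\pi\tau\,(v_L(u)-v_j)}{Lk^2}.$$

The terms with $|r|>TLk^2$ contribute $O(1/T)$. For the other terms, the function $\Delta_j^2(1-e^{{\rm i}r\varphi})$ has supremum and total variation $O(|r|/Lk^2)$, because $\int\Delta_j$ and $\int|\Delta_j'|$ are bounded. By (21) we may then replace the sum over $i$ by an integral, with total error

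$$o(1/\log L)\sum_{1\le|r|\le TLk^2}|r|^{-1}=o(1).$$

We let $T\to\infty$ after $L\to\infty$. The sum $\sum_{r\ne0}(1-e^{{\rm i}r\varphi})/r^2$ equals $\pi|\varphi|-\varphi^2/2$ for $|\varphi|\le2\pi$, and it always lies in $[0,\pi|\varphi|]$. By dominated convergence the exponent tends to

$$\frac1{4\pi^2}\int du\,\rho(1-\vartheta)\,\Delta(u,h)^2\;2\pi^2|\tau|\,|v(u)-v(h)|=D(h)|\tau|.$$

This proves (26). The half-width $D(h)k^2$ agrees with the quasiparticle diffusion constant of [11,13]. Here it results from summing over an unbounded number of soft pairs.

### 4.3 Dependence on the averaging state

Take $\vartheta=\frac12$ on an interval. In a typical state the sum of $1/r^2$ over vacant sites averages to $\pi^2/6$. In the evenly spaced state used in [8,9] every second site is occupied, and the sum is $\pi^2/4$. By (16), for $Lk^2\to\kappa$ the squared one-pair form factors of the two states differ by the factor $e^{-\kappa\gamma(h)/2}$. The independence of the averaging state assumed in [9] thus fails at every $c$.

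## 5 Form factors at finite momentum

Few-pair states do not regain their weight beyond the range (24). Fix $m$ and $b,b'>0$. Suppose that $\sum|I_j|\le b'L^2$ and that at least $bL$ of the sites $I_j+1$ are vacant. Let $\mu$ differ from $\lambda$ by at most $m$ pairs lying in $[-b'L,b'L]$. We show that, for large $L$,

$$|\langle\mu|\hat\rho(0)|\lambda\rangle|^2\le L^C\,e^{-\delta Lk_\mu^2},\tag{28}$$

where $C$ and $\delta>0$ depend only on $c,\varrho,m,b,b'$.

We may take $k_\mu\ne0$. Expanding (11) at $q=0$ and using (19),

$$|\langle\mu|\hat\rho(0)|\lambda\rangle|^2=\frac{k_\mu^2\,\Pi}{L^2}\,\frac{(\partial_q\det M)^2}{\det G_\lambda\det G_\mu}.$$

Here $s$ is bounded. So are $\Pi$, $1/(\mathcal D_\lambda\mathcal D_\mu)$ and $\prod_lZ_\lambda'(\mu_l)/Z'_\mu(\mu_l)$. It remains to bound $\partial_q\det\hat M$, where $\hat M_{il}=M_{il}/\sqrt{Z'_\lambda(\lambda_i)Z'_\lambda(\mu_l)}$.

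Let ${\rm sinc}\,y=\sin\pi y/\pi y$ and $y_l=J_l+F(\mu_l)$. At $q=0$, (12) and the mean value theorem for $Z_\lambda$ give

$$|\hat M_{il}|\le|{\rm sinc}(y_l-I_i)|+C/L.$$

The sum of ${\rm sinc}^2$ over the whole lattice is $1$. The squared norm of column $l$ is therefore at most $1-\eta_l+CL^{-1}\log L$, where

$$\eta_l=\sum_{I'\text{ vacant}}{\rm sinc}^2(y_l-I').$$

The entries of $\partial_qM$ are $O(L^2)$. Differentiating one column at a time and applying Hadamard's inequality, we obtain

$$|\langle\mu|\hat\rho(0)|\lambda\rangle|^2\le L^C\exp\Big(-\sum_l\eta_l\Big).\tag{29}$$

Appendix B shows that $\sum\eta_l\ge\delta Lk_\mu^2$, which proves (28).

There are $O(L^{2m})$ such states, so their total weight vanishes once $Lk^2\gg\log L$. This range overlaps that of (26). The hypotheses cover both typical and evenly spaced states. The limit by which [8,9] define the thermodynamic form factors is therefore zero at every nonzero momentum. A finite thermodynamic form factor has to include a sum over soft pairs.

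## 6 Conclusions

We have evaluated the complete spectral sum of the density operator for $k\ll(L\log L)^{-1/3}$ at arbitrary coupling. On finite-entropy states the number of pairs changes from one to $Lk^2\gamma(h)$ around $k\sim L^{-1/2}$, following a Poisson law. The GHD formula holds throughout, because the soft pairs restore exactly the weight lost by the one-pair state. At the next scale in frequency they produce the diffusive line width.

Several questions remain open. In the regime (26) the decay time $1/Dk^2$ is much shorter than the time needed to cross the ring, so we expect it to describe the infinite system. We have not proved this: at fixed $k$ we only have the bound (28). The precision of (15) is also insufficient for the relative $O(k)$ correction to $S(k,\omega)$, which involves the off-diagonal part of the diffusion matrix. Finally, the proof uses the reality of the rapidities and the positivity of $K$, so models with bound states would need new estimates.

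## Appendix A. Derivation of formula (16)

We separate the Cauchy determinant from the smooth factors, as is done for the ground state in [4–6]. Assume $\mathcal E\le\epsilon_0$ with $\epsilon_0$ small. Then the configuration is resolved and $s\le|k|$. In (10) we take $j$ to be the hard index.

By (8), $\mu_l=\lambda_i$ can occur only if $l=i$ is unmoved and $F_i=0$. We may exclude this by continuity in $c$, since at fixed quantum numbers $F_i$ is analytic in $c$ and behaves as $k_\mu/\pi c\ne0$ at large $c$.

### A.1 Shift function

Along the straight path from $I$ to $J$, the matrix $G/L$ changes by $O(s)$ in the $\ell^1$ operator norm, and hence so does $\Gamma$. Thus $\mu_l-\lambda_l=k\Gamma_{lj}$, up to an error of $\ell^1$ norm $O(R/L+k^2)$. By (7),

$$F_i=f_i+O(R/L+k^2),\qquad\sum_{\rm soft}|F_\alpha/f_\alpha-1|=O(\mathcal E).\tag{A.1}$$

Moreover, (8) gives

$$\mu_i-\lambda_i=\frac{2\pi(r_i+F_i)}{La_i}\big(1+O(|\mu_i-\lambda_i|+s/L)\big).\tag{A.2}$$

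The same formula holds with $Z'_\mu(\mu_i)$ in place of $La_i$.

### A.2 The smooth determinant

The partial fraction expansion

$$\prod_l\frac{\mu_l-z}{\lambda_l-z}=1+\sum_l\frac{w_l}{\lambda_l-z}$$

gives $\sum w_l=k_\mu$ and $V_i-\bar V_i=-{\rm i}(Kw)_i$. Since $\arg V_i=-\pi F_i$, we have $(Kw)_i=2|V_i|\sin\pi F_i$, where $|V_i|=e^{O(s)}$.

Let $\mathcal L_{il}=(Kw)_i\delta_{il}-w_iK_{il}$ for $i,l\ne j$. Its column sums are $w_jK_{jl}$. The matrix in (10) is therefore $-{\rm i}(1+w\mathbf 1^T/w_j)\mathcal L$, and its determinant has modulus $|k_\mu\det\mathcal L/w_j|$. Hence

$$W=\frac{Lk_\mu^4}{w_j^2}\;\frac{\Pi\,\mathcal D'^2}{|V_j|^2\mathcal D_\lambda\mathcal D_\mu}\;\frac{\mathcal C^2\prod_{i\ne j}(2\sin\pi F_i)^2}{\prod_iZ'_\lambda(\lambda_i)Z'_\mu(\mu_i)},\tag{A.3}$$

where $\mathcal D'=\det_{i,l\ne j}(\delta_{il}-u_iK_{il})$ and $u_i=w_i/(Kw)_i$.

Consider the product defining $w_i$. By (A.2), the unmoved indices $l$ contribute $1+O(|k|\log L)$. If $i$ is moved, the other moved indices contribute $1+O(Y)$. So $w_j=(k/a_j)e^{O(\mathcal E)}$, and $|u_\alpha|\le C|r_\alpha|/(L|f_\alpha|)$ for soft pairs.

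If $i$ is unmoved, we expand the product over moved $\beta$ in partial fractions in $\lambda_i$. The residues are $O(|r_\beta|/L)$ because $Y$ is small. This gives

$$u_i=\frac1{La_i}\Big[1+O\Big(|k|\log L+\sum_\beta\frac{|r_\beta|}{|I_{\beta i}|}\Big)\Big].$$

Setting $u_j=0$, we conclude that $\sum_i|u_i-1/(La_i)|=O(\mathcal E)$.

Now $K_{il}$ is the Gram matrix of the functions $e_i=e^{{\rm i}\lambda_ix}$ in $L^2(e^{-c|x|}dx)$. Thus $\mathcal D'={\rm Det}(1-\sum u_i|e_i\rangle\langle e_i|)$, and $\mathcal D_\lambda$, $\mathcal D_\mu$ have the same form. Fredholm determinants are Lipschitz in trace norm on bounded sets. With (5), both $\mathcal D'$ and $\mathcal D_\mu$ equal $\mathcal D_\lambda e^{O(\mathcal E)}$. The middle factor of (A.3) is therefore $e^{O(\mathcal E)}$.

### A.3 The Cauchy determinant

We have

$$\mathcal C^2=\prod_i(\mu_i-\lambda_i)^{-2}\prod_{i<l}\Big[\frac{\lambda_{il}\,\mu_{il}}{(\lambda_i-\mu_l)(\mu_i-\lambda_l)}\Big]^2.$$

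In each cross ratio we replace the four rapidities by their images (8) under $Z_\mu$. The function $\log[(Z_\mu(u)-Z_\mu(u'))/L(u-u')]$ has a bounded mixed derivative, so by (6) the total cost is $e^{O(s^2)}$. Using (A.2) for the diagonal factors, (A.3) becomes

$$W=\frac{a_j^2}L\,e^{O(\mathcal E)}\prod_{i\ne j}\frac{\sin^2\pi F_i}{\pi^2(r_i+F_i)^2}\prod_{i<l}(1+\xi_{il})^2,\qquad\xi_{il}=\frac{(r_i+F_i)(r_l+F_l)}{(I_i-F_i-J_l)(J_i-I_l+F_l)}.\tag{A.4}$$

By (A.1), the soft pairs contribute $e^{O(\mathcal E)}\prod f_\alpha^2/r_\alpha^2$ to the first product. For two moved indices, $\sum|\xi_{\alpha\beta}|=O(Y)$. For $\alpha$ moved and $l$ unmoved,

$$|\xi_{\alpha l}|\le C|k|\big(|I_{\alpha l}|^{-1}+|J_\alpha-I_l|^{-1}\big),$$

which sums to $O(m|k|\log L)$.

The remaining factors involve only unmoved indices. Their logarithm is

$$-\frac{\pi^2}3\sum_iF_i^2+\sum_{i\ne l}\frac{F_iF_l}{I_{il}^2}+O(L|k|^3).$$

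Since $F_i-F_l=O(|k||I_{il}|/L)$, symmetrizing lets us replace $F_iF_l$ by $F_i^2$ at a cost $O(k^2)$. Restoring the moved indices in both sums costs $O(mk^2)$. Replacing $F_i$ by $f_i$ costs $O(|k|R+L|k|^3)$. What is left is

$$-\sum_if_i^2\Big(\frac{\pi^2}3-\sum_{l\ne i}\frac1{I_{il}^2}\Big)=-\Lambda,$$

which proves (16).

## Appendix B. Lower bound on the exponent in (29)

Let $F^0$ be the part of (7) due to the moved indices, and let $\zeta=\sup_{\mathbb R}|F^0|\le C$. With $m$ pairs, $(F^0)'$ is a polynomial of degree at most $4m-3$ divided by

$$\prod_\alpha\big((u-\lambda_\alpha)^2+c^2\big)\big((u-\mu_\alpha)^2+c^2\big),$$

and $\lambda_\alpha,\mu_\alpha$ range over a compact set. Norms on this finite-dimensional space of polynomials are equivalent, uniformly over the compact set. So $\zeta$ is comparable to the supremum of $|F^0|$ on $[0,1]$, and to its supremum on the strip $|{\rm Im}\,u|\le c/2$. Also $|\sum_\alpha(\mu_\alpha-\lambda_\alpha)|\le C\zeta$, since this sum is proportional to the coefficient of degree $4m-3$.

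Choose the unmoved index $i$ with the largest $|\mu_i-\lambda_i|$, and suppose $\mu_i\ge\lambda_i$, the other case being symmetric. Subtract its two Bethe equations. By monotonicity of $\theta$, the unmoved indices contribute a non-negative amount and the moved ones at least $-2\pi F^0(\lambda_i)$. Thus $L|\mu_l-\lambda_l|\le2\pi\zeta$ for all unmoved $l$. It follows that $|k_\mu|\le C\zeta$ and that $F/\zeta$ is bounded on the strip.

Suppose that $\sum\eta_l/(Lk_\mu^2)\to0$ along a sequence with $L\to\infty$. Pass to a subsequence on which $\zeta\to\zeta_\infty$ and $F/\zeta\to\psi$ locally uniformly, with $\psi$ analytic.

First, $\psi\not\equiv0$. Otherwise (A.2) and the bound on $\sum|I_j|$ would give

$$\sum_{\rm unmoved}|\mu_l-\lambda_l|\le\frac CL\sum_l|F_l|=o(\zeta).$$

Then $F^0=o(\zeta)$ on $[0,1]$, contrary to the equivalence of norms.

The limit of $\sin(\pi F)/\zeta$ is also a nonzero analytic function. For $\zeta_\infty=0$ it equals $\pi\psi$. For $\zeta_\infty>0$ the function $\zeta_\infty\psi$ is integrable, because $\int|F|\le2\pi s$, so it is not a nonzero constant.

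Every unmoved $l$ with $I_l+1$ vacant has $\eta_l\ge C^{-1}\sin^2\pi F(\mu_l)$. The measures $L^{-1}\sum\delta_{\mu_l}$ over these indices are tight. Their limit points have mass at least $b$, and have no atoms because the rapidities are at least $1/(CL)$ apart. A nonzero analytic function has isolated zeros, so

$$\liminf\frac1{L\zeta^2}\sum_l\eta_l>0.$$

Since $|k_\mu|\le C\zeta$, this contradicts the assumption. Hence $\sum\eta_l\ge\delta Lk_\mu^2$ for large $L$.
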